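\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{xcolor}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SSS}{\mathfrak{S}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\NW}{\mathsf{NW}}
\newcommand{\NE}{\mathsf{NE}}
\newcommand{\SW}{\mathsf{SW}}
\newcommand{\SE}{\mathsf{SE}}
\newcommand{\bu}{\bullet}
\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}

\begin{document}

\title{A Short Proof That Chute Move Posets Are Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
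Rubey conjectured that generalized chute moves turn the set of reduced pipe dreams for a permutation into a lattice. This was proved by Axelrod-Freed, Defant, Mularczyk, Nguyen, and Tung and, independently, by Billey, McCausland, and Minnerath. We give a short, self-contained proof by induction on the number of pipes. The same induction shows that the lattice is semidistributive and polygonal, with diamonds and pentagons as its only polygons.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \dfn{staircase} of size $n$ consists of the boxes $(r,c)$ with $r,c\geq 1$ and $r+c\leq n+1$, where rows are numbered from the top and columns from the left. A \dfn{pipe dream} places a tile in each box. A box with $r+c\leq n$ receives either a \dfn{cross}, which joins west to east and south to north, or a \dfn{bump}, which joins west to north and south to east. A box with $r+c=n+1$ receives an \dfn{elbow}, which only joins west to north. \emph{Throughout the paper, elbows count as bumps.} The tiles form $n$ pipes, and pipe $i$ is the one that enters row $i$ from the west. Reading the pipes along the top edge from left to right gives a permutation $w\in\SSS_n$. We write $\PD(w)$ for the set of pipe dreams with permutation $w$ that are \dfn{reduced}, meaning that any two pipes cross at most once. These objects index the terms of Schubert polynomials \cite{BB,FK}.

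Let $R$ be a rectangle of boxes with at least two rows and two columns, and call its corner boxes $\NW(R)$, $\NE(R)$, $\SW(R)$, $\SE(R)$. It is a \dfn{chute rectangle} of $P\in\PD(w)$ if the bumps of $P$ in $R$ are exactly $\NW(R)$, $\SW(R)$, and $\SE(R)$. The \dfn{chute move} in $R$ exchanges the tiles in $\SW(R)$ and $\NE(R)$. Writing $+$ for crosses and $\bu$ for bumps, a typical move is
\[
\begin{matrix}\bu&+&+&+\\+&+&+&+\\ \bu&+&+&\bu\end{matrix}
\qquad\longrightarrow\qquad
\begin{matrix}\bu&+&+&\bu\\+&+&+&+\\ +&+&+&\bu\end{matrix}\ .
\]
The result is another element $P'$ of $\PD(w)$, and we write $P\to P'$. Put $P\leq Q$ if some sequence of chute moves leads from $P$ to $Q$. Every move lowers a cross, so this is a partial order; it makes $\PD(w)$ the \dfn{chute move poset}.

Rubey \cite{Rubey} introduced this poset, generalizing the two-row moves of Bergeron and Billey \cite{BB}, and conjectured the following theorem.

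\begin{theorem}\label{thm:main}
The poset $\PD(w)$ is a lattice for each $w\in\SSS_n$.
\end{theorem}

Ceballos, Padrol, and Sarmiento \cite{CPS} settled the cases that give $\nu$-Tamari lattices. Two proofs of the full statement appeared in 2025; both are summarized in \cite{FPSAC}. Axelrod-Freed, Defant, Mularczyk, Nguyen, and Tung \cite{ADMNT} use an extended case analysis of inversions tableaux to identify $\PD(w)$ with the componentwise order on the Lehmer tableaux of \cite{AF}. They then verify the local lattice criterion of Bj\"orner, Edelman, and Ziegler \cite{BEZ}. Billey, McCausland, and Minnerath \cite{BMM} construct composite move operators, describe them by partition shapes, establish commutation relations among them, and derive a recursive formula for joins.

Our proof needs neither tableaux nor an analysis of how two moves interact, and it relies on no outside result. Deleting pipe $n$ from $P$ leaves a smaller pipe dream $\widehat P$ together with a sequence of its bumps, called a \emph{route}, that records where the pipe was. Two routes in the same pipe dream have an obvious join. Moreover, any chute move of $\widehat P$ can be carried out in $P$ after at most one adjustment of the route. To join $P$ and $Q$, we move both of them until they lie over $\widehat P\vee\widehat Q$ and then join their routes. The one real issue is to show that the adjustments never overshoot a common upper bound. This comes down to a short count (Lemma~\ref{lem:key}).

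The same framework recovers the second main theorem of \cite{ADMNT}.

\begin{theorem}\label{thm:semi}
Each lattice $\PD(w)$ is semidistributive and polygonal, and its only polygons are diamonds and pentagons.
\end{theorem}

Several ingredients have precedents. The deletion of pipe $n$ is used in \cite[Section~5]{ADMNT}. Clearing an obstruction before making a move is the idea behind the operators of \cite{BMM}. Both papers give global tests for comparability, and Proposition~\ref{prop:order} is a variant of these. The statistic in Lemma~\ref{lem:monotone} is a Lehmer code. Its componentwise order is, up to conventions, the middle order of Bouvel, Ferrari, and Tenner \cite{BFT}, and chute moves were related to an order on Lehmer codes in \cite[Section~6]{AF}. Forming a join first in the base and then in a fiber is the standard construction for fibered posets. Finally, Section~\ref{sec:semi} follows the overall plan of \cite[Sections~7 and~8]{ADMNT}, including its three local configurations, with Lemma~\ref{lem:label} replacing the Lehmer tableaux and the triforce embedding used there.

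\subsection{Outline}
\begin{itemize}
\item Section~\ref{sec:prelim} fixes terminology and records how a chute move affects the pipes.
\item Section~\ref{sec:routes} describes pipe dreams and chute moves in terms of routes.
\item Section~\ref{sec:lemmas} proves the counting lemma and explains how to compare routes.
\item Section~\ref{sec:lattice} proves Theorem~\ref{thm:main}.
\item Section~\ref{sec:semi}, which is not needed for Theorem~\ref{thm:main}, proves Theorem~\ref{thm:semi}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Lattices}
In a \dfn{lattice}, every pair $x,y$ has a join $x\vee y$ and a meet $x\wedge y$. A lattice is \dfn{meet-semidistributive} if $x\wedge y=x\wedge z$ implies $x\wedge(y\vee z)=x\wedge y$, and it is \dfn{semidistributive} if both it and its dual have this property. A \dfn{polygon} is an interval whose Hasse diagram is a cycle. Polygons with four and five elements are \dfn{diamonds} and \dfn{pentagons}. A lattice is \dfn{polygonal} if $[x,y\vee z]$ is a polygon whenever distinct elements $y,z$ cover $x$, and the same holds in the dual lattice.

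\subsection{Pipes}\label{subsec:pipes}
Pipes travel north and east. If $i<j$, then pipe $i$ starts on the northwest side of pipe $j$. Whenever they cross, the one coming from the northwest side is horizontal, and they switch sides. Therefore
\begin{equation}\label{eq:reduced}
\text{a pipe dream is reduced if and only if the vertical pipe at each cross is the larger one.}
\end{equation}

Consider a chute move in $R$, and let $i$ and $j$ be the pipes entering $\SW(R)$ from the west and from the south, respectively. Before the move, $i$ follows the left column and top row of $R$, while $j$ follows the bottom row and right column, and they cross in $\NE(R)$. The move exchanges these two trajectories, so that $i$ and $j$ cross in $\SW(R)$ instead. It changes no other pipe and nothing outside $R$. We call $(i,j)$ the \dfn{label} of the move. By \eqref{eq:reduced}, we have $i<j$, and the pipes that run along the inner rows of $R$ are smaller than $i$.

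For $t\geq 0$, let \dfn{line $t$} be the vertical grid line with $t$ columns to its left. The pipes that cross line $t$ are $w(t+1),\ldots,w(n)$, and each crosses it once. If $R$ occupies columns $x,\ldots,y$, then the move affects line $t$ only when $x\leq t<y$. On such a line, it moves $i$ from the top row of $R$ to the bottom row and moves $j$ the opposite way.

Transposing the staircase reverses chute moves, so $\PD(w^{-1})$ is isomorphic to the dual of $\PD(w)$.

\section{Routes}\label{sec:routes}

Fix $w\in\SSS_n$ with $n\geq 2$. Let $\widehat w\in\SSS_{n-1}$ be the result of erasing $n$ from $w$, and put $m=w^{-1}(n)-1$.

\begin{definition}
A \dfn{route} in $A\in\PD(\widehat w)$ is a sequence $\gamma=(\gamma_1,\ldots,\gamma_m)$ of bumps of $A$ such that $\gamma_t$ is in column $t$ and $\gamma_{t+1}$ is in a strictly higher row than $\gamma_t$.
\end{definition}

Let $P\in\PD(w)$. By \eqref{eq:reduced}, pipe $n$ is never horizontal at a cross. Hence, in each row $r<n$, it occupies either one cross or two adjacent bumps. Since it exits in column $m+1$, the second alternative occurs $m$ times, and the $t$-th occurrence from the bottom uses columns $t$ and $t+1$. Discard row $n$. In every other row, remove the cross or merge the two bumps into one, and slide the rest of the row left to close the gap. This \dfn{deletion} erases pipe $n$ and preserves the crossings among the other pipes. It therefore produces a pipe dream $\widehat P\in\PD(\widehat w)$, in which the merged bumps form a route.

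Conversely, let $\gamma$ be a route in $A\in\PD(\widehat w)$. The \dfn{path} of $\gamma$ starts at the southwest corner of the staircase, cuts diagonally northeast through each $\gamma_t$, and otherwise goes north along grid lines until it reaches the top. It stays within the staircase because it advances at most one column per row. Insert a cross at each north step, double each bump $\gamma_t$, and add an elbow as row $n$. This \dfn{insertion} creates a pipe $n$ that exits in column $m+1$ and is vertical at all of its crossings. By \eqref{eq:reduced}, the result lies in $\PD(w)$.

Deletion and insertion are mutually inverse. We therefore identify each $P\in\PD(w)$ with a pair $(A,\gamma)$, where $A=\widehat P$ and $\gamma$ is a route in $A$.

\begin{lemma}\label{lem:moves}
The chute moves in $\PD(w)$ are exactly the following.
\begin{itemize}
\item A \dfn{raise} in column $t$ is a move $(A,\gamma)\to(A,\gamma')$, where $\gamma'$ is a route obtained from $\gamma$ by replacing $\gamma_t$ with the next bump of $A$ above it. Its label is $(i,n)$, where $i$ is the pipe of $A$ that leaves $\gamma_t$ to the north.
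\item A \dfn{lift} is a move $(A,\gamma)\to(B,\gamma)$, where $A\to B$ is a chute move in a rectangle whose southwest corner is not in $\gamma$. Its label is that of $A\to B$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider a chute move from $(A,\gamma)$ with rectangle $R$ and label $(i,j)$.

Suppose $j=n$. Then $R$ has just two columns, since pipe $n$ is never horizontal at a cross. Both before and after the move, deletion collapses $R$ to a single column with a bump at each end and crosses in between. The merged bump is the bottom one before the move and the top one after it. So the move is a raise. Conversely, the two paths in a raise differ only in passing on opposite sides of such a column, and insertion turns that column into the two fillings of a two-column chute rectangle.

Suppose $j\neq n$. Then the move does not alter pipe $n$. Since pipe $n$ cannot run along an inner row of $R$, it does one of three things in the rows of $R$:
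\begin{enumerate}
\item it runs up an inner column of $R$;
\item it stays to the left of $R$, except that it may turn north in $\NW(R)$;
\item it stays to the right of $R$, except that it may turn east in $\SE(R)$.
\end{enumerate}
Deletion removes an inner column of $R$ in case (1), shifts $R$ one step left in case (2), and leaves $R$ in place in case (3). In each case, $R$ becomes a chute rectangle of $A$ whose southwest corner is not a merged bump, and the given move is the lift of the move in that rectangle.

Conversely, let $R$ be a chute rectangle of $A$ with $\SW(R)\notin\gamma$. The only boxes of $R$ that the path of $\gamma$ can cut through are $\NW(R)$ and $\SE(R)$. So, in the rows of $R$, the path either runs up an inner grid line of $R$, or stays weakly left of $R$ apart from possibly cutting $\NW(R)$, or stays weakly right of $R$ apart from possibly cutting $\SE(R)$. Insertion then produces a chute rectangle of $(A,\gamma)$ as in case (1), (2), or (3), respectively. The move in that rectangle is the required lift.
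\end{proof}

\begin{example}\label{ex:1432}
Let $w=1432$, so that $m=1$. The poset $\PD(132)$ is a chain $A\to B$, where the unique cross is at $(1,2)$ in $A$ and at $(2,1)$ in $B$. A route is one bump in the first column, which we name by its row. Figure~\ref{fig:1432} shows the five resulting pairs. The move $A\to B$ has no lift at $(A,2)$, but it has one after a raise.
\end{example}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[>=stealth]
\node[label=below:{$(A,3)$}] (a3) at (0,0)
{$\begin{smallmatrix}\bu&+&+&\bu\\ \bu&+&\bu\\ \bu&\bu\\ \bu\end{smallmatrix}$};
\node[label=above:{$(A,2)$}] (a2) at (3.2,1)
{$\begin{smallmatrix}\bu&+&+&\bu\\ \bu&\bu&\bu\\ +&\bu\\ \bu\end{smallmatrix}$};
\node[label=above:{$(A,1)$}] (a1) at (6.4,1)
{$\begin{smallmatrix}\bu&\bu&+&\bu\\ +&\bu&\bu\\ +&\bu\\ \bu\end{smallmatrix}$};
\node[label=below:{$(B,3)$}] (b3) at (4.8,-1)
{$\begin{smallmatrix}\bu&+&\bu&\bu\\ +&+&\bu\\ \bu&\bu\\ \bu\end{smallmatrix}$};
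\node[label=below:{$(B,1)$}] (b1) at (9.6,0)
{$\begin{smallmatrix}\bu&\bu&\bu&\bu\\ +&+&\bu\\ +&\bu\\ \bu\end{smallmatrix}$};
\draw[->] (a3)--(a2);
\draw[->] (a2)--(a1);
\draw[->] (b3)--(b1);
\draw[->,dashed] (a3)--(b3);
\draw[->,dashed] (a1)--(b1);
\end{tikzpicture}
\end{center}
\caption{The poset $\PD(1432)$. Raises are solid and lifts are dashed.}\label{fig:1432}
\end{figure}

\section{Preparatory Results}\label{sec:lemmas}

In the first two lemmas, $A$ and $B$ are reduced pipe dreams for any one permutation. If pipe $p$ crosses line $t$, let $\ell_A(p,t)$ be the number of pipes larger than $p$ that are below $p$ on line $t$ in $A$.

\begin{lemma}\label{lem:monotone}
If $A\leq B$, then $\ell_B(p,t)\leq\ell_A(p,t)$.
\end{lemma}

\begin{proof}
We may assume that $A\to B$, say with label $(i,j)$. If this move affects line $t$, then it exchanges $i$ with the larger pipe $j$ below it, and all pipes between them are smaller than both. So the count drops by $1$ for $p=i$ and is unchanged for every other $p$.
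\end{proof}

A \dfn{lower set} on line $t$ is a set consisting of the lowest $k$ pipes on that line, for some $k\geq 0$.

\begin{lemma}\label{lem:key}
Suppose $A\leq B$. Let $F$ consist of a pipe $q$ and all pipes below it on line $t$ in $A$, and let $E$ be a lower set on line $t$ in $B$. If $E$ contains every $p\in F$ with $p\geq q$, then $F\subseteq E$.
\end{lemma}

\begin{proof}
Suppose not, and let $p$ be the largest element of $F\setminus E$. Then $p<q$. Let $N$ be the number of elements of $F$ larger than $p$. They all belong to $E$, so $\ell_B(p,t)\geq N$. In $A$, the pipes below $p$ on line $t$ belong to $F\setminus\{q\}$, so $\ell_A(p,t)\leq N-1$. This contradicts Lemma~\ref{lem:monotone}.
\end{proof}

We can now compare routes that lie in different pipe dreams. For $P=(A,\gamma)\in\PD(w)$ and $1\leq t\leq m$, let $S_t(P)$ be the set of pipes of $A$ that cross line $t$ in the row of $\gamma_t$ or in a lower row. This is a lower set on line $t$ in $A$. Write
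\[
P\sqsubseteq Q\quad\text{if}\quad S_t(P)\subseteq S_t(Q)\text{ for all }1\leq t\leq m.
\]

\begin{lemma}\label{lem:sets}
The sets $S_t$ have the following properties.
\begin{enumerate}[label=\normalfont(\alph*)]
\item A raise in column $t$ with label $(i,n)$ changes only $S_t$. It adds pipe $i$ and the pipes that cross $i$ in column $t$ of $A$, all of which are smaller than $i$.
\item A lift changes none of the sets $S_t$.
\item We have $(A,\gamma)\sqsubseteq(A,\delta)$ if and only if each $\delta_t$ is weakly above $\gamma_t$. In this case, $(A,\gamma)\leq(A,\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Pipe $i$ runs north from $\gamma_t$ to the next bump and turns east there. In the rows in between, it is crossed by horizontal pipes, which are smaller by \eqref{eq:reduced}.

(b) Suppose the underlying move $A\to B$ has rectangle $R$ and affects line $t$. Then column $t$ meets $R$ and is not its right column. Since $\gamma_t$ is a bump other than $\SW(R)$, it lies either strictly below $R$ or weakly above the top row of $R$. So $S_t$ contains neither or both of the two exchanged pipes.

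(c) The equivalence holds because, within one column of $A$, a higher bump gives a strictly larger set. If $\gamma\neq\delta$, take the largest $t$ with $\gamma_t\neq\delta_t$, and replace $\gamma_t$ with the next bump above it. The new bump is weakly below $\delta_t$, hence strictly below $\gamma_{t+1}=\delta_{t+1}$ if $t<m$. So this is a raise, and repeating it leads to $\delta$.
\end{proof}

\section{The Lattice Property}\label{sec:lattice}

\begin{lemma}\label{lem:transport}
Let $P\in\PD(w)$ and $B\in\PD(\widehat w)$ satisfy $\widehat P\leq B$. There is a route in $B$ such that the resulting pipe dream $P^B\in\PD(w)$ satisfies $P\leq P^B$ and has the following property: for every $Z\in\PD(w)$,
\[
B\leq\widehat Z\ \text{ and }\ P\sqsubseteq Z\quad\Longrightarrow\quad P^B\sqsubseteq Z.
\]
\end{lemma}

\begin{proof}
Write $P=(A,\gamma)$. By iterating along a sequence of moves from $A$ to $B$, we may assume that $A\to B$ is a single move, with rectangle $R$ and label $(i,j)$. If $\SW(R)\notin\gamma$, then the lift $P^B=(B,\gamma)$ works by Lemma~\ref{lem:sets}(b).

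Suppose instead that $\SW(R)=\gamma_t$. In $A$, the boxes of $R$ in column $t+1$ above the bottom row are crosses, so $\gamma_{t+1}$, if it exists, lies strictly above $R$. Replacing $\gamma_t$ with $\NW(R)$ therefore gives a route $\gamma'$. A raise followed by a lift yields
\[
P=(A,\gamma)\to(A,\gamma')\to(B,\gamma'),
\]
and we take $P^B=(B,\gamma')$. By Lemma~\ref{lem:sets}(a) and (b), these two moves change only $S_t$, and every pipe that they add to it is at most $i$, hence smaller than $j$.

Now let $B\leq\widehat Z$ and $P\sqsubseteq Z$. In $B$, pipe $j$ leaves $\NW(R)$ to the east, so $F=S_t(P^B)$ consists of $j$ and the pipes below it on line $t$. Every $p\in F$ with $p\geq j$ already belongs to $S_t(P)$, and hence to $S_t(Z)$. Lemma~\ref{lem:key}, applied to $B\leq\widehat Z$, gives $F\subseteq S_t(Z)$. Thus $P^B\sqsubseteq Z$.
\end{proof}

\begin{proposition}\label{prop:order}
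For $P,Q\in\PD(w)$, we have $P\leq Q$ if and only if $\widehat P\leq\widehat Q$ and $P\sqsubseteq Q$.
\end{proposition}

\begin{proof}
The conditions are necessary by Lemma~\ref{lem:moves} and Lemma~\ref{lem:sets}(a) and (b). If they hold, then Lemma~\ref{lem:transport} with $B=\widehat Q$ gives $P\leq P^B$ and $P^B\sqsubseteq Q$. Since $P^B$ and $Q$ are given by routes in the same pipe dream $B$, Lemma~\ref{lem:sets}(c) shows that $P^B\leq Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Because $\PD(w^{-1})$ is dual to $\PD(w)$, it suffices to show that joins exist for all $w$. We use induction on $n$; the case $n=1$ is trivial.

Let $P,Q\in\PD(w)$, and put $B=\widehat P\vee\widehat Q$. Write $P^B=(B,\gamma)$ and $Q^B=(B,\delta)$, and let $\varepsilon_t$ be the higher of $\gamma_t$ and $\delta_t$. Then $\varepsilon$ is a route in $B$, and $J=(B,\varepsilon)$ satisfies
\[
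S_t(J)=S_t(P^B)\cup S_t(Q^B)\qquad\text{for all }t.
\]
By Lemma~\ref{lem:sets}(c), we have $P\leq P^B\leq J$ and $Q\leq Q^B\leq J$.

Let $Z$ be any common upper bound of $P$ and $Q$. Proposition~\ref{prop:order} gives $B\leq\widehat Z$, $P\sqsubseteq Z$, and $Q\sqsubseteq Z$. By Lemma~\ref{lem:transport}, we have $P^B\sqsubseteq Z$ and $Q^B\sqsubseteq Z$, so $J\sqsubseteq Z$. Proposition~\ref{prop:order} now shows that $J\leq Z$. Hence $J=P\vee Q$.
\end{proof}

\section{Semidistributivity}\label{sec:semi}

We prove Theorem~\ref{thm:semi} by keeping track of labels.

\begin{lemma}\label{lem:cover}
The cover relations of $\PD(w)$ are exactly the chute moves.
\end{lemma}

\begin{proof}
Every cover is a move by the definition of the order. For the converse, we use induction on $n$. Suppose $P\to P'$ and $P\leq Z\leq P'$. If the move is a raise, then $\widehat Z=\widehat P$, and the route of $Z$ lies between those of $P$ and $P'$. So $Z\in\{P,P'\}$. If the move is a lift, then $S_t(P)=S_t(Z)=S_t(P')$ for all $t$, and $\widehat Z\in\{\widehat P,\widehat{P'}\}$ by induction. Again $Z\in\{P,P'\}$, by Proposition~\ref{prop:order}.
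\end{proof}

\begin{lemma}\label{lem:label}
Let $P\to P'$ and $Z\to Z'$ be chute moves in $\PD(w)$ with $P\leq Z$, $P'\not\leq Z$, and $P'\leq Z'$. Then the two moves have the same label.
\end{lemma}

\begin{proof}
We use induction on $n$. If $P\to P'$ is a lift, then $P'\sqsubseteq Z$, so $\widehat{P'}\not\leq\widehat Z$ by Proposition~\ref{prop:order}. Since $\widehat{P'}\leq\widehat{Z'}$, the move $Z\to Z'$ is also a lift. The inductive hypothesis applies to the two underlying moves.

Now let $P\to P'$ be a raise in column $t$ with label $(i,n)$, and write $P=(A,\gamma)$ and $Z=(C,\zeta)$. Then $A\leq C$, and Proposition~\ref{prop:order} forces $S_t(P')\not\subseteq S_t(Z)$. The set $S_t(P')$ consists of $i$ and the pipes below it on line $t$ in $A$, and its elements larger than $i$ lie in $S_t(P)\subseteq S_t(Z)$. Lemma~\ref{lem:key} therefore shows that $i\notin S_t(Z)$. Since $i\in S_t(P')\subseteq S_t(Z')$, the move $Z\to Z'$ is a raise in column $t$ that adds $i$ to $S_t$. Let $(k,n)$ be its label.

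Suppose $k\neq i$. By Lemma~\ref{lem:sets}(a), we have $i<k$, and pipe $i$ runs horizontally through column $t$ of $C$ in a row above $\zeta_t$. So, on line $t-1$ in $C$, pipe $k$ and all pipes of $S_t(Z)$ are below $i$. In $A$, pipe $i$ enters column $t$ at the bump $\gamma_t$, so every pipe below $i$ on line $t-1$ belongs to $S_t(P)\subseteq S_t(Z)$. Since $k\notin S_t(Z)$, we get $\ell_C(i,t-1)>\ell_A(i,t-1)$. This contradicts Lemma~\ref{lem:monotone}.
\end{proof}

\begin{lemma}\label{lem:local}
Let $P_0\to P_1$ and $P_0\to P_2$ be distinct chute moves, and put $J=P_1\vee P_2$. After possibly exchanging $P_1$ and $P_2$, we have $P_1\to J$, and there is a sequence $P_2\to J$ or $P_2\to P_3\to J$ in which no move has the same label as $P_1\to J$.
\end{lemma}

\begin{proof}
It suffices to find some $J$ that admits such moves. Indeed, we then have $P_1<P_1\vee P_2\leq J$, so $J=P_1\vee P_2$ by Lemma~\ref{lem:cover}. Let $R_1$ and $R_2$ be the rectangles of the two given moves. A chute rectangle is determined by its southwest corner, so $\SW(R_1)\neq\SW(R_2)$.

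\medskip
\noindent{\bf Case 1.} Suppose $\SW(R_1)\notin R_2$ and $\SW(R_2)\notin R_1$. If $\NE(R_1)$ were in $R_2$, then the bump $\NW(R_1)$ would be weakly left of the left column of $R_2$, and the bump $\SE(R_1)$ would be weakly below the bottom row of $R_2$. This would put $\SW(R_2)$ in $R_1$. Hence $\NE(R_1)\notin R_2$, and likewise $\NE(R_2)\notin R_1$. Neither move changes a tile in the other rectangle, so performing both gives an element $J$ with $P_1\to J$ and $P_2\to J$. The labels of these two moves are the pairs that cross in $J$ at $\SW(R_2)$ and at $\SW(R_1)$. They differ because $J$ is reduced.

\medskip
\noindent{\bf Case 2.} Otherwise, we may assume that the bump $\SW(R_1)$ lies in $R_2$, so it is $\NW(R_2)$ or $\SE(R_2)$. The argument below takes place inside $R_1\cup R_2$. Reflection in a southwest-to-northeast line preserves chute moves and exchanges the two possibilities, so we treat only the first. Listing rows before columns, write $R_1=[a,b]\times[x,z]$ and $R_2=[b,c]\times[x,y]$. Since $(b,z)$ is a bump, we have $y<z$.

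Starting from $P_1$, make the move in $[a,c]\times[x,y]$. Starting from $P_2$, make the move in $[a,b]\times[x,y]$ to get $P_3$, and then make the move in $[a,b]\times[y,z]$. Both sequences end at the same pipe dream $J$, whose bumps in $R_1\cup R_2$ are
\[
(a,x),\quad(a,y),\quad(a,z),\quad(b,z),\quad(c,y).
\]
The three moves create crosses at $(c,x)$, $(b,x)$, and $(b,y)$, respectively, and $(b,x)$ lies outside the last rectangle. So their labels are the pairs that cross in $J$ at three different boxes, and these pairs are distinct.
\end{proof}

We also use Newman's lemma \cite{Newman} in the following form. Suppose that any two out-neighbors of a vertex in a finite acyclic directed graph have directed paths to a common vertex. Then exactly one sink is reachable from each vertex.

\begin{proof}[Proof of Theorem~\ref{thm:semi}]
Fix a move $P\to P'$, and let
\[
X=\{Z\in\PD(w):P\leq Z\text{ and }P'\not\leq Z\}.
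\]
This set is order-convex and has minimum $P$. By Lemma~\ref{lem:label}, every move that leaves $X$ has the same label as $P\to P'$. Suppose $P_0\to P_1$ and $P_0\to P_2$ are distinct moves within $X$. If $J=P_1\vee P_2$ were not in $X$, then both sequences of moves in Lemma~\ref{lem:local} would leave $X$, so they would share a label. Hence $J\in X$. Newman's lemma, applied to the moves within $X$, shows that $X$ has a maximum. In particular, $X$ is closed under joins.

Now suppose $U\wedge V=U\wedge W=P$ but $U\wedge(V\vee W)>P$. Choose a move $P\to P'$ with $P'\leq U\wedge(V\vee W)$. The corresponding set $X$ contains $V$ and $W$ but not $V\vee W$, which is a contradiction. Thus every $\PD(w)$ is meet-semidistributive. By transposition, every $\PD(w)$ is semidistributive.

Finally, use the notation of Lemma~\ref{lem:local}. A third atom $U$ of $[P_0,J]$ would satisfy $U\wedge P_1=U\wedge P_2=P_0$, and hence $U=U\wedge J=P_0$, which is absurd. So $P_1$ and $P_2$ are the only atoms. If $P_2\to J$, then the interval is a diamond by Lemma~\ref{lem:cover}. If $P_2\to P_3\to J$, then $P_1\wedge P_3=P_0$, and the dual argument shows that $P_1$ and $P_3$ are the only coatoms. Every element of the interval other than $P_0$, $P_1$, and $J$ then lies in $[P_2,P_3]=\{P_2,P_3\}$, so the interval is a pentagon. Transposition gives the dual statement, so $\PD(w)$ is polygonal. The top of any polygon is the join of its two atoms, so every polygon is one of the intervals just described.
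\end{proof}

\end{document}
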